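\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\claim#1.{\noindent {\bf #1.}}
\newcommand{\QED}{\hfill\rule{1ex}{1.8ex}\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\diam}{\mathop{\rm diam}}

\begin{document}

\title{On the fractional NLS equation and the exact number\\ of positive solutions in a potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study all the positive solutions of
$$\eps^{2s}(-\Delta)^s v+V(x)v=v^p,\quad x\in\R^N,$$
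where $N\ge2$, $s\in(0,1]$ and $p$ is subcritical. No bound on the energy or on the Morse index is imposed, and $V$ has no symmetry. If $V$ is a star-shaped well and $\eps$ is small, we show that every positive solution is a single spike at the bottom of the well. If the bottom is nondegenerate, there is exactly one positive solution when $s=1$, when $s$ is close to $1$, and whenever uniqueness holds for the limiting equation. For general potentials we obtain a maximum principle for the set where positive solutions concentrate. The same method shows that, for small $\eps$, the Dirichlet problem for $-\eps^2\Delta v+v=v^p$ has exactly one positive solution in every smooth bounded strictly convex domain, in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation, and of its fractional version due to Laskin \cite{Las}, are described by
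\begin{equation}\label{P}
\eps^{2s}(-\Delta)^s v+V(x)v=v^p,\qquad v>0,\quad v\in H^s(\R^N),\quad \int_{\R^N}Vv^2<\infty .
\end{equation}
Throughout the paper $N\ge2$, $s\in(0,1]$, $p>1$ and $(N-2s)p<N+2s$. The parameter $\eps>0$ plays the role of the Planck constant. A central question of semiclassical analysis is how the shape of $V$ determines the number and the location of the solutions as $\eps\to0$.

For $s=1$, Floer and Weinstein \cite{FlW} constructed spikes at nondegenerate critical points of $V$, and Rabinowitz \cite{Rab} obtained solutions by variational methods. The number of solutions was later bounded from below by the category or the cup-length of the set of minima \cite{CL,CJT}. For $s<1$, spikes were constructed by D\'avila, del Pino and Wei \cite{DPW}. Cingolani and Gallo \cite{CG} proved, for very general nonlinearities, that a well with set of minima $K$ carries at least ${\rm cupl}(K)+1$ positive solutions.

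These are lower bounds. To know whether they can be exact, one has to control \emph{every} positive solution, and much less is known in this direction. Spikes are known to concentrate at critical points of $V$ \cite{Wan,FMV}. Finitely many spikes cannot cluster at a nondegenerate minimum \cite{KW}. Solutions with a prescribed finite set of spikes are locally unique under nondegeneracy conditions \cite{Gro,CH,CLL}; see \cite{DFGX} for recent results with $s<1$.

All these statements concern families whose rescaled energy is bounded, and this is a real restriction. Equation \eqref{P} may have solutions with arbitrarily many spikes \cite{KW,DPW}, and solutions concentrating on spheres or curves \cite{AMN,DKW}. Moreover, a blow-up analysis without energy bounds leads to bounded positive solutions of $-\Delta u+u=u^p$ in $\R^N$, which form a large and unclassified family \cite{Dan3,Mal}. To our knowledge, all the positive solutions have been described only in dimension one \cite{FT}, or under symmetry assumptions which allow one to move planes.

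In this paper we remove the energy bound. Set $\Theta(r):=r\max_{|x|=r}|\nabla V(x)|$. Let $a:=N+2s$ if $s<1$, and let $a\ge N+2$ be arbitrary if $s=1$. On the potential we consider the following conditions.
\begin{itemize}
\item[(V1)] $V\in C^1(\R^N)$ and $\inf_{\R^N}V>0$.
\item[(V2)] There is $\kappa\in(0,1]$ such that
$$x\cdot\nabla V(x)\ge\kappa\,\Theta(|x|)>0\quad (x\ne0),\qquad \Theta(tr)\le\kappa^{-1}t^{a}\,\Theta(r)\quad(r>0,\ t\ge\tfrac12).$$
\item[(V3)] $V$ is twice differentiable at $0$ and $D^2V(0)$ is positive definite.
\end{itemize}
Condition (V2) says that $V$ is a uniformly star-shaped well with bottom $K=\{0\}$ and polynomial behavior. With $m_0:=V(0)$, the limiting equation is
\begin{equation}\label{L}
(-\Delta)^sU+m_0U=U^p,\qquad U>0,\quad U\in H^s(\R^N).
\end{equation}
The following property depends only on $N,s,p$.
\begin{itemize}
\item[(U)] Equation \eqref{L} has only one solution up to translations.
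\end{itemize}

Our main result is as follows.

\begin{theorem}\label{T1}
Assume \textnormal{(V1)--(V2)}.
\begin{itemize}
\item[(a)] There are $\eps_0,C>0$ such that, for $\eps<\eps_0$, every solution of \eqref{P} satisfies
$$v(x)\le\frac{C}{1+|x/\eps|^{N+2s}},\quad x\in\R^N.$$
If $v_n$ solves \eqref{P} with $\eps=\eps_n\to0$, then a subsequence of $v_n(\eps_n\cdot)$ converges, uniformly and in $H^s(\R^N)$, to a solution of \eqref{L}.
\item[(b)] If also \textnormal{(V3)} and \textnormal{(U)} hold, then \eqref{P} has exactly one solution for small $\eps$.
\end{itemize}
Property \textnormal{(U)} holds for all $s\in(s_0,1]$, where $s_0=s_0(N,p)<1$.
\end{theorem}

Thus, for these wells, the bound ${\rm cupl}(K)+1=1$ of \cite{CJT,CG} is the exact number of positive solutions.

\begin{remark}\rm
Conditions (V1)--(V3) hold for every positive $V\in C^2$ with minimum at $0$ and $c\,{\rm Id}\le D^2V\le C\,{\rm Id}$, where $c>0$. For such a $V$ they also hold for the bounded potential $2/V(0)-1/V$. They allow nonconvex sublevel sets as well. Some condition on the shape of $V$ is needed, since a strict local maximum produces arbitrarily many solutions \cite{KW,DPW}.
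\end{remark}

Our second result concerns potentials of any shape. Given solutions $v_n$ of \eqref{P} with $\eps=\eps_n\to0$, define their \emph{concentration set}
$$S:=\big\{x_0\in\R^N\mid \textstyle\limsup_n v_n(x_n)>0\ \text{ for some }x_n\to x_0\big\}.$$

\begin{theorem}\label{T2}
Assume \textnormal{(V1)}, with $V$ and $\nabla V$ bounded. Let $x_0\in S$. Suppose that, near $x_0$, the set $S$ is contained in a closed ball whose boundary passes through $x_0$ with outer normal $\nu$. Then
$$\nu\cdot\nabla V(x_0)\le0 .$$
In particular, isolated points of $S$ are critical points of $V$. If $S$ is totally disconnected, then all its points are critical points of $V$.
\end{theorem}

This extends the necessary conditions of \cite{Wan,FMV} to families of arbitrary energy and to concentration sets of arbitrary dimension.

Finally we consider a well with infinitely high walls, for $s=1$:
\begin{equation}\label{D}
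-\eps^2\Delta v+v=v^p,\quad v>0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\end{equation}
Uniqueness for problems of this type in convex domains is a long-standing question; see \cite{Dan1,Lin,DGP}. For small $\eps$, Ni and Wei \cite{NW} described the least energy solutions, and Dancer \cite{Dan2} proved uniqueness results in domains with reflection symmetries. We call a convex domain \emph{strictly convex} if its boundary contains no segment.

\begin{theorem}\label{T3}
Let $s=1$ and let $\Omega\subset\R^N$ be smooth, bounded and strictly convex. For small $\eps$, problem \eqref{D} has exactly one solution. This solution is nondegenerate, has Morse index one, and is a single spike concentrating at the center of the largest ball contained in $\Omega$.
\end{theorem}

\begin{remark}\rm
We state the limits of these results. Theorem \ref{T1}(a) and Theorem \ref{T2} hold for every $s\in(0,1]$. For $s\le s_0$, Theorem \ref{T1}(b) is conditional on (U), which we do not prove in that range. In the literature, uniqueness is known among ground states \cite{FLS} and, in dimension one, among all positive solutions \cite{JZZ}. We use the convexity of $t^p$, so the general nonlinearities of \cite{CG} are not covered. Convex domains with segments in their boundary are not covered either.
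\end{remark}

The proofs look only at an outermost point of the set where a solution is not small. Near such a point we select a hyperplane for which the linearized operator, acting on odd functions, has principal eigenvalue zero. We then test the difference between the solution and its reflection against the principal eigenfunction. By convexity, the unknown interior part of the solution contributes with a definite sign, so it never has to be described. What remains is an inequality for the force exerted by $V$, or by the walls.

This device descends from the moving plane method \cite{GNN}. Convexity and half-domain eigenvalues were combined by Pacella \cite{Pac} and by Pacella and Weth \cite{PW} to prove symmetry in symmetric problems. The new point is that, at an outermost spike, they give precise information with no symmetry at all. The last step of Theorem \ref{T1}(b) follows the approach to local uniqueness through Pohozaev identities, as in \cite{CLL}. The index computation in Theorem \ref{T3} adapts the comparison of Dirichlet and Neumann eigenvalues of Levine and Weinberger \cite{LW}.

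\medskip
The paper is organized as follows. Section \ref{S2} collects notation and standard facts. In Section \ref{S3} we show that bounded positive solutions of the limiting equation are unstable. Section \ref{S4} contains the half-space argument and the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S5}. In the Appendix we prove (U) for $s$ close to $1$.

\section{Preliminaries}\label{S2}

We write $A:=(-\Delta)^s$, $\langle u,w\rangle:=\int A^{1/2}u\,A^{1/2}w$ and $[u]^2:=\langle u,u\rangle$. For $s<1$,
$$\langle u,w\rangle=\frac12\iint(u(x)-u(y))(w(x)-w(y))\,\mathcal K(x-y)\,dx\,dy,\qquad \mathcal K(z)=c_{N,s}|z|^{-N-2s}.$$
The letters $c,C$ denote positive constants which do not depend on the index $n$ of a sequence.

For $m>0$ let $G_m$ be the kernel of $(A+m)^{-1}$. It is positive, radially decreasing and smooth away from $0$, with $\int G_m=1/m$ and $G_m(z)\le C|z|^{-a}$ for $|z|\ge1$; see \cite[Appendix C]{FLS} for $s<1$. Since $G_m$ is decreasing, an integration by parts in the radial variable gives
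\begin{equation}\label{tail}
\int_{|z|>R}|\nabla G_m|\le CR^{-1-2s},\quad R\ge1.
\end{equation}

We call $W\in C^1(\R^N)$ \emph{admissible} if $\inf W>0$ and, for some constant $C_W$,
$$|\nabla W|\le C_WW,\qquad W(y)\le C_WW(x)\ \text{ whenever }|y|\le2|x|+1.$$
This class is invariant under isometries and dilations. Let $H_W$ be the space of $u\in H^s(\R^N)$ with $\|u\|_W^2:=[u]^2+\int Wu^2<\infty$. We consider
\begin{equation}\label{E}
Au+Wu=u^p,\qquad u>0,\quad u\in H_W .
\end{equation}
We use the following standard facts; see \cite{Sil,FLS}.
\begin{itemize}
\item Solutions of \eqref{E} are bounded and classical, and tend to $0$ at infinity. At a maximum point $Au\ge0$, so $u^{p-1}\ge W$ there.
\item Difference quotients give $\partial_iu\in H_W$. Testing \eqref{E} with $\partial_iu$, we obtain
\begin{equation}\label{poh}
\int\nabla W\,u^2=0 .
\end{equation}
\item If $(u_n)$ is bounded in $L^\infty(\R^N)$ and $(Au_n)$ is bounded on each ball, then a subsequence converges locally uniformly, and $Au_n$ converges in the sense of distributions.
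\item If $(A+m)u\le g$, with $u\in H^s$ and $g\in L^2$, then $u\le G_m*g$.
\end{itemize}

For $\la\in\R$ set
$$\Sigma_\la:=\{x_1>\la\},\qquad x^\la:=(2\la-x_1,x_2,\dots,x_N),\qquad u^\la(x):=u(x^\la).$$
A function $\varphi$ is \emph{odd} if $\varphi^\la=-\varphi$. For $x,y\in\Sigma_\la$ we have $|x-y|\le|x-y^\la|$. This has two well-known consequences for odd $\varphi\in H^s$; see \cite{JW}. First, $[\varphi]$ does not increase if $\varphi$ is replaced by the odd function equal to $|\varphi|$ in $\Sigma_\la$. Second, if $(A+m)\varphi\le g$ in $\Sigma_\la$ with $0\le g\in L^2$, then
\begin{equation}\label{odd}
\varphi(x)\le\int_{\Sigma_\la}\big(G_m(x-y)-G_m(x-y^\la)\big)g(y)\,dy,\quad x\in\Sigma_\la,
\end{equation}
and the kernel in \eqref{odd} is nonnegative.

\begin{lemma}\label{bound}
Let $u_n$ solve \eqref{E} with admissible $W=W_n$, and let $x_n$ be a maximum point of $u_n$. If $W_n\le C$ in $B_1(x_n)$, then $(u_n)$ is bounded in $L^\infty(\R^N)$.
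\end{lemma}

\claim Proof.
Suppose that $M_n:=u_n(x_n)\to\infty$. Then a subsequence of $M_n^{-1}u_n(x_n+M_n^{-(p-1)/2s}\,\cdot)$ converges to a solution of $Aw=w^p$ in $\R^N$ with $0\le w\le w(0)=1$. For subcritical $p$ there is no such solution, by \cite{GS} if $s=1$ and by \cite{ChLL} if $s<1$.
\QED

\section{Limiting equation}\label{S3}

The next statement is contained in \cite{GNN,Kwo} for $s=1$, and in \cite[Proposition 3.1, Theorems 3 and 4]{FLS} for $s<1$.

\begin{theorem}\label{known}
Every solution of \eqref{L} is radially decreasing about some point. There is exactly one solution $U$, radial about $0$, for which $A+m_0-pU^{p-1}$ has Morse index one. The kernel of this operator is spanned by $\partial_1U,\dots,\partial_NU$. If $s=1$, then \textnormal{(U)} holds.
\end{theorem}

In the absence of energy bounds, the limits of rescaled solutions are only bounded. The following lemma is all that we need to know about them.

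\begin{lemma}\label{unstable}
Let $m>0$ and let $u\ge0$, $u\not\equiv0$, be a bounded solution of $Au+mu=u^p$ in $\R^N$. Then $u>0$ and $\sup u^{p-1}\ge m$. Moreover, there is $\psi\in C_c^\infty(\R^N)$ such that
\begin{equation}\label{neg}
[\psi]^2+m\int\psi^2<p\int u^{p-1}\psi^2 .
\end{equation}
If $s=1$ and $u$ solves the equation in a half-space $H$ with zero boundary values, then \eqref{neg} holds for some $\psi\in C_c^\infty(H)$.
\end{lemma}

\claim Proof.
The first two claims follow from $u=G_m*u^p$. By regularity, $\nabla u$ is bounded. Let $\chi(x):=(1+|x/R|^2)^{-(N+s)/4}$, so that $u\chi\in H^1$. For $s<1$ we have
$$[u\chi]^2-\int u\chi^2Au=\frac12\iint u(x)u(y)(\chi(x)-\chi(y))^2\mathcal K(x-y)\,dx\,dy\le\int u^2\,\Gamma,$$
where $\Gamma(x):=\frac12\int(\chi(x)-\chi(y))^2\mathcal K(x-y)\,dy$. For $s=1$ the same inequality holds with $\Gamma:=|\nabla\chi|^2$, also in a half-space.

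In both cases $\Gamma\le CR^{-2s}\chi^2$. By scaling it suffices to check this for $R=1$ and $s<1$. The region $|x-y|\le\frac12(1+|x|)$ contributes at most $C\chi(x)^2$, by the bound on $\nabla\chi$. The remaining region contributes at most $C\chi(x)^2+C(1+|x|)^{-N-2s}\int\chi^2\le C\chi(x)^2$.

Fix $\delta>0$ with $\delta<(p-1)(1-\delta)$, and take $R$ so large that $\Gamma\le\delta m\chi^2$. The equation gives
$$[u\chi]^2+m\int u^2\chi^2\le\int u^{p+1}\chi^2+\delta m\int u^2\chi^2 .$$
In particular $(1-\delta)m\int u^2\chi^2\le\int u^{p+1}\chi^2$. Hence the right-hand side above is strictly less than $p\int u^{p+1}\chi^2$. Thus \eqref{neg} holds for $u\chi$, and we conclude by density.
\QED

\section{Singularly perturbed equation}\label{S4}

\subsection{A critical half-space}

The following proposition is the core of the paper. It says that the potential cannot increase outwards at an outermost spike. The cutoff $\theta_n$ serves to apply it locally.

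\begin{proposition}\label{core}
Let $u_n$ solve \eqref{E} with admissible $W=W_n$. Let $\rho_n\to\infty$ and $\gamma_n>0$. Let $\theta_n:\R^N\to[0,1]$ be continuous, with $\theta_n=1$ in $B_{\rho_n}$. Set
$$q_n:=p\,\theta_nu_n^{p-1},\qquad T_n:=\{q_n\ge W_n/2\},$$
$$r_{n,\la}:=(W_n-W_n^\la)\,u_n^\la+p(1-\theta_n)u_n^{p-1}(u_n^\la-u_n).$$
Then the following conditions cannot all hold.
\begin{itemize}
\item[(i)] $u_n\le C$ in $\R^N$, $W_n\ge c$ in $\{x_1>-2\rho_n\}$, $W_n\le C$ in $B_{2\rho_n}$, and $\sup_{B_{2\rho_n}}|\nabla W_n|\to0$.
\item[(ii)] $0\in T_n\subset\{x_1\le0\}$. For each $R>0$ and large $n$, $T_n\cap\{x_1\ge-R\}\subset B_{\rho_n/2}$.
\item[(iii)] $\partial_1W_n\ge\gamma_n$ in $B_{2\rho_n}$.
\item[(iv)] For each $R>0$, large $n$ and all $\la\in[-R,0]$, we have $r_{n,\la}\ge-C\gamma_n\rho_n$ in $\Sigma_\la$.
\end{itemize}
\end{proposition}

\claim Proof.
Suppose that (i)--(iv) hold.

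\step1 \textit{Local limits.}
Let $y_n\in T_n\cap B_{\rho_n/2}$. By (i), a subsequence of $u_n(\cdot+y_n)$ converges locally uniformly to a bounded solution of $Au+mu=u^p$, where $m=\lim W_n(y_n)>0$. The limit does not vanish at $0$, so it is positive by Lemma \ref{unstable}. Arguing by contradiction, we deduce that for each $R>0$ there is $c_R>0$ such that, for large $n$,
\begin{equation}\label{harn}
u_n(x)\ge c_R\quad\text{whenever }\dist(x,T_n\cap B_{\rho_n/2})\le2R .
\end{equation}

\step2 \textit{Choice of the hyperplane.}
Let $X_\la$ be the space of functions in $H_{W_n}$ which are odd with respect to $\partial\Sigma_\la$. Set
$$\mathcal B(\varphi,\zeta):=\tfrac12\langle\varphi,\zeta\rangle+\int_{\Sigma_\la}W_n\varphi\zeta,\qquad
\mu_n(\la):=\sup_{\varphi\in X_\la\setminus\{0\}}\frac{\int_{\Sigma_\la}q_n\varphi^2}{\mathcal B(\varphi,\varphi)} .$$
The function $q_n$ is continuous and vanishes at infinity. Hence the supremum is attained, and the maximizer can be taken nonnegative in $\Sigma_\la$. The function $\mu_n$ is continuous. Indeed, a change of $\la$ amounts to a translation of $q_n$ and $W_n$, where $q_n$ is uniformly continuous and $|\nabla W_n|\le C_{W_n}W_n$.

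By (ii) we have $q_n<W_n/2$ in $\Sigma_0$, so $\mu_n(0)\le\frac12$. Next, pass to a subsequence as in Step 1 with $y_n=0$, and take $\psi$ as in \eqref{neg} for the limit. We have
$$\tfrac12[\psi-\psi^\la]^2=[\psi]^2-\langle\psi,\psi^\la\rangle\to[\psi]^2\quad\text{as }\la\to-\infty.$$
Testing with $\psi-\psi^\la$, we find a fixed $R>0$ such that $\mu_n(-R)>1$ for large $n$.

Therefore $\mu_n(\la)=1$ for some $\la=\la_n\in(-R,0)$. From now on we drop the index $n$ and write $\Sigma:=\Sigma_\la$. We have found $\varphi\in X_\la\setminus\{0\}$, with $\varphi\ge0$ in $\Sigma$, such that
\begin{equation}\label{eig}
\mathcal B(\varphi,\zeta)=\int_\Sigma q\varphi\zeta\quad\text{for all }\zeta\in X_\la .
\end{equation}

\step3 \textit{The force inequality.}
Since $W$ is admissible, $w:=u^\la-u$ belongs to $X_\la$. Test \eqref{E} with $\varphi$ and use that $\varphi$ is odd. This gives
$$\mathcal B(w,\varphi)=\int_\Sigma\big((u^\la)^p-u^p+(W-W^\la)u^\la\big)\varphi .$$
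By convexity $(u^\la)^p-u^p\ge pu^{p-1}w$, so the right-hand side is at least $\int_\Sigma(qw+r_\la)\varphi$. By \eqref{eig} the left-hand side equals $\int_\Sigma qw\varphi$. Hence
\begin{equation}\label{force}
\int_\Sigma r_\la\,\varphi\le0 .
\end{equation}

\step4 \textit{The tail of the eigenfunction.}
Let $T^+:=T\cap\Sigma$. By (ii), $T^+\subset B_{\rho/2}\cap\{\la<x_1\le0\}$. Set
$$M:=\int_{T^+}(y_1-\la)\varphi(y)\,dy .$$
Let $m:=c/2$, with $c$ as in (i). In $\Sigma\setminus T^+$ we have $q-W+m\le0$. So \eqref{eig} gives
$$(A+m)\varphi=(q-W+m)\varphi\le C\varphi\,\mathbf 1_{T^+}\quad\text{in }\Sigma .$$
By \eqref{odd},
\begin{equation}\label{rep}
\varphi(x)\le C\int_{T^+}\big(G_m(x-y)-G_m(x-y^\la)\big)\varphi(y)\,dy,\quad x\in\Sigma .
\end{equation}
In particular $M>0$, because $\varphi\not\equiv0$.

For $y\in T^+$ the segment $[y^\la,y]$ has length $2(y_1-\la)\le2R$. For large $n$ its distance from $\R^N\setminus B_\rho$ is at least $\rho/4$. Integrating \eqref{rep} and using \eqref{tail}, we get
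\begin{equation}\label{far}
\int_{\Sigma\setminus B_\rho}\varphi\le CM\int_{|z|>\rho/4}|\nabla G_m|\le CM\rho^{-1-2s}.
\end{equation}

\step5 \textit{Conclusion.}
In $\Sigma\cap B_\rho$ we have $\theta=1$, so (iii) gives $r_\la\ge2\gamma(x_1-\la)u^\la\ge0$ there. On $T^+$ we have $u^\la\ge c_R$ by \eqref{harn}. Together with (iv) and \eqref{far}, this yields
$$\int_\Sigma r_\la\varphi\ge2c_R\gamma M-C\gamma\rho\cdot M\rho^{-1-2s}=\gamma M\,(2c_R-C\rho^{-2s}).$$
The right-hand side is positive for large $n$, which contradicts \eqref{force}.
\QED

\subsection{The concentration set}

\claim Proof of Theorem \ref{T2}.
By Lemma \ref{bound}, $(v_n)$ is bounded in $L^\infty$. Let $Z_n:=\{pv_n^{p-1}\ge V/2\}$. Then $S$ is the set of cluster points of sequences $z_n\in Z_n$, and in particular it is closed. Indeed, such cluster points clearly lie in $S$. Conversely, suppose $x_n\to x$ and $v_n(x_n)\ge c$ along a subsequence. By Lemma \ref{unstable}, a limit $u$ of $v_n(x_n+\eps_n\cdot)$ satisfies $\sup u^{p-1}\ge V(x)$. Hence $\dist(x_n,Z_n)\le C\eps_n$ along a further subsequence.

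Suppose that $\nu\cdot\nabla V(x_0)>0$. Put $z:=x_0-t\nu$, where $t$ is larger than the radius of the given ball. We can choose $\delta,\gamma>0$ such that
$$|x-z|<t\quad\text{for }x\in S\cap\overline{B_{4\delta}(x_0)},\ x\neq x_0,$$
$$e\cdot\nabla V\ge\gamma\quad\text{in }B_{4\delta}(x_0),\ \text{ whenever }|e-\nu|\le\delta .$$
Pass to a subsequence with $\dist(x_0,Z_n)\to0$, and let $z_n$ maximize $|x-z|$ on $Z_n\cap\overline{B_{4\delta}(x_0)}$. Then $z_n\to x_0$, $t_n:=|z_n-z|\to t$ and $(z_n-z)/t_n\to\nu$. Take rotations $O_n$ with $O_ne_1=(z_n-z)/t_n$, and set
$$u_n(x):=v_n(z_n+\eps_nO_nx),\quad W_n(x):=V(z_n+\eps_nO_nx),\quad\rho_n:=\delta/\eps_n,\quad\gamma_n:=\gamma\eps_n .$$
Choose $\theta_n$ supported in $B_{2\rho_n}$.

Conditions (i) and (iii) of Proposition \ref{core} are clear. Condition (iv) holds because $r_{n,\la}$ is bounded and $\gamma_n\rho_n=\gamma\delta$. By the choice of $z_n$ we have $0\in T_n$, and every $x\in T_n$ satisfies $|x+(t_n/\eps_n)e_1|\le t_n/\eps_n$. That is, $|x|^2\le-2t_nx_1/\eps_n$, which gives (ii). This contradicts Proposition \ref{core}, and the inequality is proved.

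Now let $\bar x\in S$ have arbitrarily small neighborhoods $S'$ in $S$ which are both compact and open in $S$. This is the case if $\bar x$ is isolated, or if $S$ is totally disconnected. Suppose $\nabla V(\bar x)\ne0$. Let $x_0$ be a point of $S'$ farthest from $z:=\bar x-\nabla V(\bar x)$. The inequality just proved gives $(x_0-z)\cdot\nabla V(x_0)\le0$. This is false when $S'$ is small.
\QED

\subsection{Concentration at the bottom of the well}

\begin{lemma}\label{shape}
Assume \textnormal{(V1)--(V2)}. Then $V$ is admissible, and
\begin{align}
&V(y)-V(x)\le\pi\,\Theta(|x|)\quad\text{if }|y|\le|x|,\label{osc}\\
&\Theta(|x|)\le CV(x),\qquad V(y)\le CV(x)\quad\text{if }|y|\le2|x|.\label{doub}
\end{align}
\end{lemma}

\claim Proof.
The function $V$ increases along rays, and two points of the sphere of radius $|x|$ are joined by an arc of length at most $\pi|x|$. This gives \eqref{osc}. Next,
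$$V(x)\ge\int_{1/2}^1x\cdot\nabla V(tx)\,dt\ge\kappa\int_{1/2}^1\Theta(t|x|)\,\frac{dt}t\ge c\,\Theta(|x|).$$
If $|y|\le2|x|$, then $V(y)\le V(2x)+\pi\Theta(2|x|)\le V(x)+C\Theta(|x|)$. This proves \eqref{doub}, which implies admissibility.
\QED

\claim Proof of Theorem \ref{T1}(a).
Let $v_n$ solve \eqref{P} with $\eps=\eps_n\to0$. The set $Z_n:=\{pv_n^{p-1}\ge V/2\}$ is compact and contains the maximum points of $v_n$. Let $z_n$ be a point of $Z_n$ farthest from the origin, and set
$$d_n:=|z_n|,\qquad m_n:=V(z_n),\qquad\ell_n:=\eps_nm_n^{-1/2s},\qquad D_n:=d_n/\ell_n .$$
We claim that $(D_n)$ is bounded. Suppose instead that $D_n\to\infty$ along a subsequence. After a rotation, which preserves (V2), we have $z_n=d_ne_1$. The functions
$$u_n(x):=m_n^{-1/(p-1)}v_n(\ell_nx),\qquad W_n(x):=V(\ell_nx)/m_n$$
satisfy \eqref{E}.

\step1 \textit{Bounds.}
By \eqref{doub}, $W_n\le C$ in $B_{2D_n}$ and $W_n\ge c$ outside $B_{D_n/2}$. Also $|\nabla W_n|\le C/D_n$ in $B_{2D_n}\setminus B_{D_n/2}$. Lemma \ref{bound} gives $u_n\le C$. Outside $B_{D_n}$ we have $u_n^{p-1}\le W_n/2$, so $(A+c/2)u_n\le C\,\mathbf 1_{B_{D_n}}$. Thus $u_n\le C\,G_{c/2}*\mathbf 1_{B_{D_n}}$. Since $a>N$, it follows that
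\begin{equation}\label{dec}
u_n(x)\le C\,(1+|x|/D_n)^{-a}.
\end{equation}

\step2 \textit{The force near the outermost point.}
Let $\rho_n:=\kappa D_n/8$. If $|x-D_ne_1|\le2\rho_n$, then $\big|x/|x|-e_1\big|\le\kappa/2$. So (V2) gives
$$\partial_1W_n(x)\ge\frac\kappa2\,\frac{\Theta(\ell_n|x|)}{m_n|x|}\ge\gamma_n:=c\,\frac{\Theta(d_n)}{m_nD_n}.$$

\step3 \textit{The force elsewhere.}
Let $\la\in[D_n/2,D_n]$ and $x\in\Sigma_\la$. Then $|x|\ge D_n/2$ and $|x|-2D_n\le|x^\la|\le|x|$. By \eqref{osc}, (V2) and \eqref{dec},
$$\big(W_n(x^\la)-W_n(x)\big)u_n(x^\la)\le C\,\frac{\Theta(d_n)}{m_n}\Big(\frac{|x|}{D_n}\Big)^{a}\Big(\frac{D_n}{|x|}\Big)^{a}\le C\gamma_n\rho_n .$$

\step4 \textit{Conclusion.}
Move the origin to $D_ne_1$ and take $\theta_n\equiv1$. Steps 1, 2 and 3 give conditions (i), (iii) and (iv) of Proposition \ref{core}. By the choice of $z_n$, we have $0\in T_n$ and $|x|^2\le-2D_nx_1$ on $T_n$, which gives (ii). This is a contradiction, and the claim follows.

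Since $\ell_n\le C\eps_n$, we have shown that $Z_n\subset B_{C\eps_n}$. From now on let $u_n:=v_n(\eps_n\cdot)$ and $W_n:=V(\eps_n\cdot)\ge m_0$. Arguing as in Step 1, we obtain
\begin{equation}\label{dec2}
u_n(x)\le C(1+|x|)^{-a}.
\end{equation}
The sequence was arbitrary, so \eqref{dec2} holds uniformly for all solutions with $\eps$ small.

By \eqref{dec2}, $\|u_n\|_{W_n}^2=\int u_n^{p+1}$ is bounded. A subsequence of $(u_n)$ then converges, uniformly and weakly in $H^s$, to some $u$. Since $\max u_n^{p-1}\ge m_0$, the limit is nonzero, and so it solves \eqref{L}. Finally,
$$[u_n]^2+m_0\int u_n^2\le\int u_n^{p+1}\to\int u^{p+1}=[u]^2+m_0\int u^2,$$
so the convergence is strong in $H^s$.
\QED

\subsection{Uniqueness}

\claim Proof of Theorem \ref{T1}(b).
Since $\liminf_{|x|\to\infty}V>m_0$, a least energy solution exists for small $\eps$; see \cite{Rab,Sec}. Suppose that, for some $\eps_n\to0$, there are two different solutions, and let $u_n,\tilde u_n$ be their rescalings. By part (a) and (U), we may assume that they converge to $U(\cdot-y)$ and $U(\cdot-\tilde y)$.

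Set $W_n:=V(\eps_n\cdot)$ and $g_n:=\eps_n^{-1}W_n^{-1/2}\,(\nabla V)(\eps_n\cdot)$. By (V3), $g_n(x)\to m_0^{-1/2}D^2V(0)x$ for each $x$. For $|z|\le1$ we have $|\nabla V(z)|\le C|z|$. For $|z|\ge1$, \eqref{doub} and (V2) give $|\nabla V(z)|V(z)^{-1/2}\le C|z|^{a/2-1}$. Since $a>2$, these bounds imply $|g_n|\le C(1+|x|)^{a/2}$. By \eqref{dec2} and $a>N$, the sequences $g_nu_n$ and $g_n\tilde u_n$ converge strongly in $L^2$.

Identity \eqref{poh} reads $\int(g_nu_n)(W_n^{1/2}u_n)=0$, and the second factor converges weakly in $L^2$. In the limit we get
$$0=D^2V(0)\int x\,U(x-y)^2dx=D^2V(0)\,y\int U^2 .$$
Hence $y=0$, and likewise $\tilde y=0$.

Let $\xi_n:=(u_n-\tilde u_n)/\|u_n-\tilde u_n\|_{W_n}$. Then $(A+W_n)\xi_n=b_n\xi_n$, where $b_n\to pU^{p-1}$ uniformly. Along a subsequence $\xi_n\rightharpoonup\xi$ in $H^s$, and
$$1=\int b_n\xi_n^2\to p\int U^{p-1}\xi^2 .$$
So $\xi\neq0$. By Theorem \ref{known}, $\xi=\beta\cdot\nabla U$ with $\beta\in\R^N\setminus\{0\}$. Subtracting the identities \eqref{poh} for $u_n$ and $\tilde u_n$, we obtain $\int g_n(u_n+\tilde u_n)W_n^{1/2}\xi_n=0$. In the limit,
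$$0=2D^2V(0)\int x\,U\,(\beta\cdot\nabla U)=-D^2V(0)\,\beta\int U^2,$$
which is a contradiction. The last assertion of Theorem \ref{T1} follows from Theorem \ref{known} and Proposition \ref{near1}.
\QED

\section{Uniqueness in convex domains}\label{S5}

In this section $s=1$, and $U$ is the radial solution of \eqref{L} with $m_0=1$. The force exerted by the walls is exponentially small, so the two sides of the force balance will be compared through their exponential rates.

\medskip
\claim Proof of Theorem \ref{T3}.
Let $v_n$ solve \eqref{D} with $\eps=\eps_n\to0$. Set $u_n:=v_n(\eps_n\cdot)$ in $\Omega_n:=\Omega/\eps_n$, and $u_n:=0$ elsewhere. The blow-up argument of \cite{GS} and elliptic estimates give $u_n+|\nabla u_n|\le C$. The compact set $Z_n:=\{pu_n^{p-1}\ge\frac12\}$ is nonempty, and $(-\Delta+\frac12)u_n\le C\,\mathbf 1_{Z_n}$. Hence
\begin{equation}\label{exp}
u_n(x)\le Ce^{-c\dist(x,Z_n)} .
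\end{equation}
Along a subsequence, $\eps_nZ_n$ converges in the Hausdorff distance to a compact set $S\subset\overline\Omega$.

\step1 \textit{The force balance.}
Let $e_n\to e$ be unit vectors, and let $z_n$ maximize $x\cdot e_n$ on $Z_n$. For $\la\in\R$ let $\mu_n(\la)$ be the supremum of
$$\int pu_n^{p-1}\varphi^2\Big/\int(|\nabla\varphi|^2+\varphi^2)\quad\text{over }\varphi\in H_0^1(\Omega_n\cap\{x\cdot e_n>\la\})\setminus\{0\}.$$
The function $\mu_n$ is continuous, and $\mu_n(z_n\cdot e_n)\le\frac12$. A subsequence of $u_n(\cdot+z_n)$ converges to a nonzero bounded solution in $\R^N$ or in a half-space. By Lemma \ref{unstable}, there is a fixed $R$ such that $\mu_n(z_n\cdot e_n-R)>1$ for large $n$.

Choose $\la_n\in(z_n\cdot e_n-R,\,z_n\cdot e_n)$ with $\mu_n(\la_n)=1$. Let $\Sigma_n:=\{x\cdot e_n>\la_n\}$ and $\mathcal C_n:=\Omega_n\cap\Sigma_n$. A star will denote reflection in $\partial\Sigma_n$. There is $\varphi_n>0$ with
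$$-\Delta\varphi_n+\varphi_n=pu_n^{p-1}\varphi_n\ \text{ in }\mathcal C_n,\qquad\varphi_n=0\ \text{ on }\partial\mathcal C_n,\qquad\max\varphi_n=1 .$$
The maximum is attained in $Z_n\cap\Sigma_n$. Since $\mathcal C_n$ is convex, a barrier at its supporting hyperplanes gives $\varphi_n\le C\dist(\cdot,\partial\mathcal C_n)$. So the maximum point has distance at least $c$ from $\partial\mathcal C_n$.

In $\R^N$ we have $-\Delta u_n+u_n=u_n^p-|\nabla u_n|\,d\sigma$, where $d\sigma$ is the surface measure of $\partial\Omega_n$. We apply Green's formula in $\mathcal C_n$ to $\varphi_n$ and $u_n^*-u_n$. The latter function vanishes on $\partial\Sigma_n$ and equals $u_n^*$ on $\partial\Omega_n$. We obtain
\begin{equation}\label{bal}
\int_{\mathcal C_n}\mathcal R_n\varphi_n+\int_{\partial\Omega_n\cap\Sigma_n}u_n^*\,|\partial_\nu\varphi_n|=\int_{\mathcal C_n\cap(\partial\Omega_n)^*}\varphi_n\,|\nabla u_n|^*,
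\end{equation}
where $\mathcal R_n:=(u_n^*)^p-u_n^p-pu_n^{p-1}(u_n^*-u_n)\ge0$.

\step2 \textit{$S$ does not meet the boundary.}
Suppose $x_0\in S\cap\partial\Omega$, and take $e_n\equiv\nu(x_0)$. By strict convexity, the cap $\eps_n\mathcal C_n$ shrinks to $x_0$. Near $x_0$ the domain is a subgraph in the direction $\nu(x_0)$. Thus, for large $n$, the reflection of $\overline{\Omega_n}\cap\Sigma_n$ lies in $\Omega_n$. Then the right-hand side of \eqref{bal} is zero, while the second term on the left is positive by Hopf's lemma. This is impossible.

\step3 \textit{Exponential rates.}
Let $\delta>0$, and let $S_\delta$ be the $\delta$-neighborhood of $S$. By \eqref{exp}, for large $n$ we have $(-\Delta+1-\delta)u_n\le C\,\mathbf 1_{S_\delta/\eps_n}$. The kernel $G_{1-\delta}$ decays at the exponential rate $\sqrt{1-\delta}$. Using elliptic estimates up to the boundary and letting $\delta\to0$, we get, uniformly in $x\in\overline{\Omega_n}$,
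\begin{equation}\label{up1}
u_n(x)+|\nabla u_n(x)|\le e^{-(\dist(\eps_nx,S)-o(1))/\eps_n}.
\end{equation}

For the rest of this step, suppose that $x\cdot e$ has a unique maximum point $x_0$ on $S$. Then $\eps_n\la_n\to x_0\cdot e$, and $u_n\to0$ uniformly in $\Sigma_n\setminus(B_\delta(x_0)/\eps_n)$. The same argument, applied to $\varphi_n$ extended by zero, gives
\begin{equation}\label{up2}
\varphi_n(x)\le e^{-(|\eps_nx-x_0|-o(1))/\eps_n}.
\end{equation}

We turn to lower bounds. Let $\psi_n$ be either $u_n$ on $\Omega_n$ or $\varphi_n$ on $\mathcal C_n$. It is a positive solution of a linear equation with bounded coefficients in a convex domain. So Harnack's inequality, applied along segments, gives
\begin{equation}\label{chain}
\psi_n(x)\ge e^{-C(1+|x-x'|)}\psi_n(x')
\end{equation}
for all $x,x'$ at distance at least $c$ from the boundary of that domain. Moreover $\psi_n(x_n)\ge c$ at some such points $x_n$ with $\eps_nx_n\to x_0$. Let $\mathcal O$ be the limiting domain, that is, $\Omega$ or $\Omega\cap\{x\cdot e>x_0\cdot e\}$. We claim that
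\begin{equation}\label{low}
\psi_n(y/\eps_n)\ge e^{-(|y-x_0|+o(1))/\eps_n}\quad\text{for each }y\in\mathcal O .
\end{equation}

To see this, take $x'\in\mathcal O\setminus\{y\}$ with $|x'-x_0|<\delta$. Take a cylinder of radius less than $\delta$, compactly contained in $\mathcal O$, whose axis starts at $x'$ and extends beyond $y$. Dilate it by $1/\eps_n$. Let $L_n$ be its length and $t$ the axial variable, and let $J$ be the first Dirichlet eigenfunction of its cross-section, with $\max J=1$. By \eqref{chain}, $\psi_n\ge e^{-C\delta/\eps_n}$ on the base $\{t=0\}$ for large $n$. Since $(-\Delta+1)\psi_n\ge0$, the maximum principle gives
$$\psi_n\ge e^{-C\delta/\eps_n}\,J\,\frac{\sinh k_n(L_n-t)}{\sinh k_nL_n},$$
where $k_n^2-1=O(\eps_n^2)$ is the eigenvalue of $J$. Evaluating at $y/\eps_n$ and letting $\delta\to0$, we obtain \eqref{low}.

\step4 \textit{$S$ is a single point.}
Let $x_0$ minimize $\dist(\cdot,\partial\Omega)$ on $S$, and let $d>0$ be the minimum. Let $\Gamma:=\partial\Omega\cap\partial B_d(x_0)$, so that $\nu(y)=(y-x_0)/d$ for $y\in\Gamma$. If $B_d(x)\subset\Omega$, in particular if $x\in S$, then $x+d\nu(y)\in\overline\Omega$. By strict convexity,
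\begin{equation}\label{supp}
(x-x_0)\cdot\nu(y)<0\quad\text{for all }y\in\Gamma,\ \text{ unless }x=x_0 .
\end{equation}
If $0$ lies in the convex hull of $\nu(\Gamma)$, then \eqref{supp} forces $x=x_0$. In this case $S=\{x_0\}$, and $x_0$ is the center of the unique largest ball contained in $\Omega$.

Suppose instead that $0$ does not lie in this convex hull. Let $e$ be the direction of its point of least norm, and take $e_n\equiv e$. Then $(y-x_0)\cdot e>0$ for every $y\in\Gamma$. By \eqref{supp}, $x_0$ is the unique maximum point of $x\cdot e$ on $S$, so Step 3 applies. By compactness there is $\eta>0$ such that
\begin{equation}\label{gap}
|y-x_0|\ge d+\eta\quad\text{for all }y\in\partial\Omega\text{ with }(y-x_0)\cdot e\le0 .
\end{equation}

For $x\in\mathcal C_n\cap(\partial\Omega_n)^*$, the point $y:=\eps_nx^*$ lies on $\partial\Omega$ and satisfies $(y-x_0)\cdot e\le o(1)$. Also $|\eps_nx-x_0|=|y-x_0|+o(1)$. By \eqref{up1}, \eqref{up2} and \eqref{gap}, the right-hand side of \eqref{bal} is at most $e^{-(2d+\eta-o(1))/\eps_n}$.

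Now fix $y\in\Gamma$, and let $\bar y$ be its reflection in $\{(x-x_0)\cdot e=0\}$. Then $|\bar y-x_0|=d$, and $\bar y\notin\partial\Omega$ by \eqref{gap}. Hence $\bar y\in\Omega$. By \eqref{low} and \eqref{chain},
$$u_n^*\ge e^{-(d+o(1))/\eps_n}\quad\text{in }B_1(y/\eps_n).$$
Next apply \eqref{low} to $\varphi_n$ at points of $\mathcal O$ arbitrarily close to $y$, and then use \eqref{chain}. We find $\varphi_n(y/\eps_n-\nu(y))\ge e^{-(d+o(1))/\eps_n}$. By Hopf's lemma the same bound holds for $|\partial_\nu\varphi_n|$ on $\partial\Omega_n\cap B_1(y/\eps_n)$. So the left-hand side of \eqref{bal} is at least $e^{-(2d+o(1))/\eps_n}$, which is a contradiction.

Therefore $S=\{x_0\}$, where $x_0$ is the center of the largest ball contained in $\Omega$.

\step5 \textit{There is a single spike.}
By Step 4, $\Lambda_n:=\diam Z_n=o(1/\eps_n)$. Suppose that $\Lambda_n\to\infty$ along a subsequence. Choose $z_n,z_n'\in Z_n$ with $|z_n-z_n'|=\Lambda_n$, and let $e_n:=(z_n-z_n')/\Lambda_n$. Then $z_n$ maximizes $x\cdot e_n$ on $Z_n$, and Step 1 applies.

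The point $(z_n')^*$ has distance at least $\Lambda_n-2R$ from $Z_n$ and from $\partial\Sigma_n$. Its distance from $\partial\Omega_n$ is of order $1/\eps_n$. On a ball of fixed small radius centered at this point, we have $u_n\to0$ by \eqref{exp}, and $u_n^*\ge c$ by the gradient bound. Hence $\mathcal R_n\ge c$ on this ball. By \eqref{chain}, $\varphi_n\ge e^{-C\Lambda_n}$ there.

So the left-hand side of \eqref{bal} is at least $e^{-o(1)/\eps_n}$. By \eqref{up1}, the right-hand side is at most $e^{-(d-o(1))/\eps_n}$. This is a contradiction, so $\diam Z_n$ is bounded. By \eqref{exp} and Theorem \ref{known}, after translations and along a subsequence, $u_n\to U$ uniformly and $\Omega_n$ exhausts $\R^N$.

\step6 \textit{Morse index and nondegeneracy.}
On the whole space $H^1(\Omega_n)$, with no boundary condition, consider the quadratic form
$$Q_n(\psi):=\int_{\Omega_n}\big(|\nabla\psi|^2+\psi^2-pu_n^{p-1}\psi^2\big).$$
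For large $n$, it is positive definite on the subspace defined by the $N+1$ conditions
$$\int_{\Omega_n}U^{p-1}g\,\psi=0,\qquad g\in\{U,\partial_1U,\dots,\partial_NU\}.$$
Otherwise there are $\psi_n$ in these subspaces, of norm one, with $Q_n(\psi_n)\le0$. A local weak limit $\psi$ satisfies the same conditions in $\R^N$, and $\|\psi\|_{H^1}^2\le1\le p\int U^{p-1}\psi^2$. But $U$ and $\partial_iU$ are the eigenfunctions of $-\Delta+1$ with weight $U^{p-1}$ for the eigenvalues $1$ and $p$. By Theorem \ref{known} all other eigenvalues exceed $p$, so this is impossible.

Write $u:=u_n$. For $e\in\R^N\setminus\{0\}$, the function $\partial_eu$ solves the linearized equation. Hence it is $Q_n$-orthogonal to $H_0^1(\Omega_n)$, and $Q_n(\partial_eu)=\int_{\partial\Omega_n}\partial_eu\;\partial_\nu\partial_eu$. Let ${\rm II}\ge0$ be the second fundamental form of $\partial\Omega_n$, let $h\ge0$ be its trace, and let $e_T$ be the tangential part of $e$. On the boundary $u=0$ and $\Delta u=0$. Therefore
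$$\partial_eu=(e\cdot\nu)u_\nu,\qquad\partial_\nu\partial_eu=-h(e\cdot\nu)u_\nu+e_T\cdot\nabla_Tu_\nu .$$
Since ${\rm div}_T\big((e\cdot\nu)e_T\big)={\rm II}(e_T,e_T)-h(e\cdot\nu)^2$, an integration by parts on the boundary gives
$$Q_n(\partial_eu)=-\frac12\int_{\partial\Omega_n}u_\nu^2\,\big(h(e\cdot\nu)^2+{\rm II}(e_T,e_T)\big)\le0 .$$
By Hopf's lemma, $\partial_eu\notin H_0^1(\Omega_n)$.

If $Q_n\le0$ on a two-dimensional subspace $E\subset H_0^1(\Omega_n)$, then $Q_n\le0$ on
$$E\oplus{\rm span}\{\partial_1u,\dots,\partial_Nu\}.$$
This space has dimension $N+2$, which is impossible. Since $Q_n(u)<0$, we conclude that $u$ is nondegenerate and has Morse index one.

\step7 \textit{Counting the solutions.}
The sequence $(v_n)$ was arbitrary. Hence, for small $\eps$, every solution of \eqref{D} is nondegenerate with Morse index one. Each solution is then an isolated fixed point, of index $-1$, of the map $v\mapsto(-\eps^2\Delta+1)^{-1}v_+^p$. By the a priori bounds, the total fixed point index of the positive solutions is $-1$; see \cite{dFLN,Dan1}. So there is exactly one solution.
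\QED

\appendix

\section{The limiting equation for $s$ close to $1$}

For minimizers, a perturbation argument from $s=1$ was carried out in \cite{FV}. We need the corresponding statement for all positive solutions.

\begin{proposition}\label{near1}
Let $p>1$ and $(N-2)p<N+2$. There is $s_0<1$ such that \textnormal{(U)} holds for $s\in(s_0,1)$.
\end{proposition}

\claim Proof.
By scaling we may assume $m_0=1$. Let $s_n\to1$, and let $u_n$ be radially decreasing solutions of \eqref{L} with $s=s_n$. By Theorem \ref{known}, it suffices to show that $u_n$ has Morse index one for large $n$. The linearized form at $u_n$ is nonnegative on the orthogonal complement of the radial functions \cite[Theorem 1.1(ii)]{FW}.

Let $g_n$ and $g$ be the kernels of $((-\Delta)^{s_n}+1)^{-1}$ and $(-\Delta+1)^{-1}$. They are radially decreasing probability densities, and $\hat g_n\to\hat g$ pointwise. Hence $g_n\to g$ almost everywhere, and so in $L^1$.

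Let $M_n:=u_n(0)\ge1$ and $w_n:=M_n^{-1}u_n(M_n^{-(p-1)/2s_n}\,\cdot)$. Then
$$w_n=g_n*\big(w_n^p+(1-M_n^{1-p})w_n\big),\qquad 0<w_n\le1,$$
so $(w_n)$ is equicontinuous. If $M_n\to\infty$, a limit of $w_n$ contradicts the Liouville theorem of \cite{GS}. Thus, along a subsequence, $u_n\to u$ locally uniformly. Here $u$ is radially nonincreasing, $u(0)\ge1$ and $-\Delta u+u=u^p$. The limit of $u$ at infinity is $0$ or $1$.

Suppose it is $1$, so that $u\ge1$. Take $\psi\in C_c^\infty$, odd in $x_1$, with $\int|\nabla\psi|^2<(p-1)\int\psi^2$. The linearized form at $u_n$ is negative on $\psi$ for large $n$, which contradicts the result of \cite{FW} quoted above.

So $u\to0$ at infinity. Then $u$ decays exponentially and equals the radial solution $U$ for $s=1$. By monotonicity, $u_n\to U$ uniformly. Therefore the compact operators
$$\psi\mapsto p\,u_n^{(p-1)/2}\,g_n*\big(u_n^{(p-1)/2}\psi\big)$$
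converge in norm on radial $L^2$ functions. By Theorem \ref{known}, the second eigenvalue of the limit operator is less than $1$. The same is then true for large $n$, and $u_n$ has Morse index one.
\QED

\end{document}
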